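\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{defi}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}
\title[The Center of Mass without Parity Conditions]{The Center of Mass of Isolated Systems without Parity Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cederbaum and Sakovich conjectured that the center of mass defined by surfaces of constant spacetime mean curvature converges in suitable asymptotically flat coordinates whenever the energy density has a finite first moment. We show that this is false. For every decay rate $q\in(1/2,3/4]$, there are vacuum initial data sets whose center of mass diverges in every asymptotically flat chart. They can be taken time-symmetric, or inside the Schwarzschild spacetime, and the divergence is generic among vacuum data of that rate. The value $3/4$ is sharp: if $q>3/4$ and all derivatives of the data decay, the surfaces determine asymptotically flat polar coordinates, in which the center converges. The proof carries Huang's construction of approximate spheres to second order.
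\end{abstract}
\maketitle

\section{Introduction}

In Newtonian gravity, a system of non-zero mass has a center of mass as soon as its density has a finite first moment. It is natural to ask for the same in general relativity. There, the center of mass is a limit taken in an asymptotically flat chart, and the limit is known to exist only when the chart has special properties. The question is whether a suitable chart can always be found.

The Hamiltonian center of mass of Regge and Teitelboim \cite{RT74} and of Beig and \'O~Murchadha \cite{BO87} is a flux integral, which converges under asymptotic parity conditions. Huisken and Yau \cite{HY96} defined a geometric center through a foliation by constant mean curvature spheres; see also Ye \cite{Ye96} and Metzger \cite{Metzger07}. Huang \cite{Huang10} constructed this foliation at every decay rate $q>1/2$ under the parity conditions, and she proved that the two centers agree. Nerz \cite{Nerz15a} showed that the foliation exists without parity conditions, and Eichmair and Koerber \cite{EK24} extended his result to all dimensions.

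The centers themselves are more delicate. Huang \cite{Huang10b} gave vacuum data that violate the parity conditions and have an ill-defined Hamiltonian center. Cederbaum and Nerz \cite{CN15} found slices of the Schwarzschild spacetime on which both centers diverge. Cederbaum and Sakovich \cite{CS21} then introduced a foliation by surfaces of constant \emph{spacetime} mean curvature, and they showed that its center converges on an oscillating slice from \cite{CN15}. They conjectured that a geometric condition on the coordinates makes this center converge whenever the energy density has a finite first moment. Avalos \cite{Avalos24} addressed a version of the conjecture under additional decay of the Cotton tensor. We refer to \cite{CG23, CM26} for recent accounts. As far as we know, the earlier examples leave open the possibility that every divergence of this center can be cured by a better chart.

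Here we show that this is not so, and we find the exact range of decay rates for which a good chart always exists. We begin with the definitions.

An \emph{initial data set} $(M,g,K)$ is a smooth Riemannian three-manifold with a symmetric $(0,2)$-tensor $K$. Its energy density $\rho$ and momentum density $J$ are given by
\begin{equation}\label{eq:constraints}
	R_g-|K|_g^2+(\tr_gK)^2=16\pi\rho,\qquad \Div_g\big(K-(\tr_gK)g\big)=8\pi J.
\end{equation}
It is \emph{vacuum} if $\rho=0$ and $J=0$. We always work on one fixed end, on which $\rho$ and $J$ are assumed integrable. With $r=|x|$, we write $f=O_k(r^{a})$ if $|\partial^jf|\le c_jr^{a-j}$ for all $j\le k$, where $k=\infty$ is allowed.

\begin{defi}
A chart $x$, which identifies the end with the complement of a compact set in $\RR^3$, is asymptotically flat (AF) at the rate $q\in(1/2,1]$ if
\[
	h_{ij}:=g_{ij}-\delta_{ij}=O_2(r^{-q}),\qquad K_{ij}=O_1(r^{-1-q}).
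\]
The data set is regular at the rate $q\in(1/2,1)$ if it comes with a chart in which
\[
	h=O_\infty(r^{-q}),\qquad K=O_\infty(r^{-1-q}),\qquad \rho=O_\infty(r^{-2-2q}).
\]
\end{defi}

\begin{rmk}\label{rmk:interp}
Suppose that $f=O_\infty(r^a)$ and that the average of $|f|$ over $\{R\le r\le2R\}$ is $O(R^b)$. The Gagliardo--Nirenberg inequality on rescaled annuli gives $f=O_\infty(r^{b'})$ for every $b'>b$. Hence, if $r\rho$ is integrable, the condition on $\rho$ follows from those on $h$ and $K$ by taking $b=-4$.
\end{rmk}

The ADM energy is
\[
	E=\frac1{16\pi}\lim_{R\to\infty}\int_{|x|=R}(h_{ij,i}-h_{ii,j})\frac{x^j}{|x|}\,d\sigma_e,
\]
where $d\sigma_e$ is the Euclidean area form. For a surface $\Sigma\subset M$, let $H$ be its mean curvature and let $P=\tr_\Sigma K$. When $E\ne0$, the \emph{STCMC foliation} $\{\Sigma_R\}$ of \cite{CS21} consists of spheres satisfying
\begin{equation}\label{eq:stcmc}
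	H^2-P^2=\frac4{R^2}.
\end{equation}
If $K=0$, it is the constant mean curvature foliation. It is \emph{asymptotically round}, by which we mean that $R^{-1}\Sigma_R=\{(1+v_R(y))y: y\in S^2\}$ with $v_R\to0$ in $C^1$. This property does not depend on the AF chart (Lemma \ref{lem:chart}). For regular data it characterizes the leaves; see Theorem \ref{thm:foliation}, where we also construct them.

\begin{defi}
The center of $\Sigma_R$ in an AF chart $x$ is
\[
	z(R)=\frac{\int_{\Sigma_R}x\,d\sigma_e}{\int_{\Sigma_R}d\sigma_e}.
\]
The center of mass converges in this chart if $\lim_{R\to\infty}z(R)$ exists in $\RR^3$.
\end{defi}

The conjecture does not specify the geometric condition on the coordinates. Whatever the condition is, it yields a center of mass only for data that have a chart satisfying it. We therefore study the following form of the conjecture, which puts no restriction on the chart.

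\begin{quote}
(C) \emph{If $E\neq0$ and $r\rho$ is integrable, then the center of mass converges in some AF chart.}
\end{quote}

Our first theorem disproves (C).

\begin{THM}\label{THM:examples}
For every $q\in(1/2,1)$, there are vacuum initial data sets, regular at the rate $q$ and with $E>0$, such that
\[
	\lim_{R\to\infty}R^{2q-2}|z(R)|\in(0,\infty)
\]
in every AF chart whose rate is greater than $2q-1$. They can be chosen to be either
\begin{enumerate}
\item spacelike slices of the Schwarzschild spacetime of any mass $m>0$, or
\item complete scalar-flat metrics on $\RR^3$, with $K=0$.
\end{enumerate}
In particular, if $q\le3/4$, the center of mass diverges in every AF chart.
\end{THM}

This behavior is typical. Fix a connected manifold $M$ without boundary that is the union of a compact set and one end, and fix a chart on the end. Let $\mathcal V_q$ be the set of vacuum data on $M$ that are regular at the rate $q$ in this chart and have $E>0$. We give it the topology of the weighted $C^k\times C^{k-1}$ norm \eqref{eq:norm}, for any fixed $k\ge2$.

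\begin{THM}\label{THM:generic}
Let $q\in(1/2,1)$. For an open and dense subset of $\mathcal V_q$,
\[
	\limsup_{R\to\infty}R^{2q-2}|z(R)|>0
\]
in every AF chart whose rate is greater than $2q-1$. If $q\le3/4$, generic vacuum data thus have no center of mass in any AF chart.
\end{THM}

To describe when (C) does hold, we call a chart \emph{polar} if $\Sigma_R=\{|x|=R\}$ for $R$ large and the coordinate rays are $g$-orthogonal to the leaves. Regarding $R$ as a function on the end, we call $N=|\nabla R|_g^{-1}$ the \emph{lapse} of the foliation.

\begin{THM}\label{THM:polar}
Let $(M,g,K)$ be regular at the rate $q\in(1/2,1)$, with $E\ne0$. The following are equivalent:
\begin{enumerate}
\item the center of mass converges in some AF chart;
\item $N=1+O(R^{-s})$ for some $s>1/2$;
\item there is a polar AF chart.
\end{enumerate}
A polar AF chart is unique near infinity up to an orthogonal transformation. If $q>3/4$, these conditions hold, and the polar chart is AF at the rate $2q-1$.
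\end{THM}

By Remark \ref{rmk:interp}, this proves (C) for $q>3/4$ when all derivatives of $g$ and $K$ decay. That is more regularity than is assumed in \cite{CS21}, and we do not know how much of it is needed. In Theorems \ref{THM:examples} and \ref{THM:generic}, the competing charts are only required to be AF. Theorem \ref{THM:examples} also shows that the rate $2q-1$ in Theorem \ref{THM:polar} is optimal. So a gauge that retains the decay rate of the data cannot always make the center converge, even for $3/4<q<1$. Asymptotically flat coordinates were built from constant mean curvature foliations earlier by Nerz \cite{Nerz15b}.

The method comes from \cite{Huang10}. Huang first deforms a coordinate sphere into an approximate sphere by solving a linear equation. She then chooses its center by means of an identity that expresses the first moment of the mean curvature through mass and center of mass. The terms quadratic in the data and in the deformation displace the center by $O(R^{2-2q})$. In her setting, the parity conditions make them negligible. We keep these terms and show that they do not cancel (Theorem \ref{thm:center} and Section \ref{sec:div}). They may be thought of as the first moment of the energy of the gravitational field. On the other hand, a change of AF chart moves the center only by $o(R^{1/2})$, apart from a rotation. This follows from the next result, and it explains the threshold $q=3/4$.

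\begin{THM}[Bartnik {\cite[Corollary 3.2]{Bartnik86}}, Chru\'sciel \cite{Chrusciel86}]\label{THM:transition}
Let $x$ and $\tilde x$ be AF charts on the same end, at the rates $q$ and $\tilde q$, and let $0<s<\min\{q,\tilde q\}$. Then $\tilde x=\mathsf Ox+O_1(r^{1-s})$ for some orthogonal matrix $\mathsf O$.
\end{THM}

Section \ref{sec:spheres} contains the identities and estimates on large spheres. In Section \ref{sec:position}, we locate the leaves to second order and prove Theorem \ref{THM:polar}. Theorems \ref{THM:examples} and \ref{THM:generic} are proved in Section \ref{sec:div}.

\section{Estimates on Large Coordinate Spheres}\label{sec:spheres}

In this section, $(M,g,K)$ is regular at the rate $q\in(1/2,1)$, and $E$ may vanish. The chart covers $\{r\ge R_0\}$, and we extend $h$ from this set to a smooth tensor on $\RR^3$. Operators without the subscript $g$ are Euclidean, and $c$ denotes constants independent of $R$. We write $B_R(p)$ and $S_R(p)$ for Euclidean balls and spheres, and $A_R=\{R_0\le r\le R\}$. Let
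\[
	\cL h=h_{ij,ij}-h_{ii,jj}
\]
be the linearized scalar curvature. We define $H_1$ and $H_2$ by expanding the mean curvature of $S_R(p)$ in the metric $\delta+\epsilon h$ as
\[
	\frac2R+\epsilon H_1[h]+\epsilon^2H_2[h]+O(\epsilon^3).
\]

The first lemma is the identity behind \cite[Lemma 2.1]{Huang10}. We prove it by an integration by parts, as in \cite{EK24}, which uses no parity condition.

\begin{lemma}\label{lem:huang}
For every smooth symmetric tensor $h$ on $\RR^3$,
\begin{equation}\label{eq:huang}
	\int_{S_R(p)}(x-p)\,H_1[h]\,d\sigma_e=-\frac12\int_{B_R(p)}(x-p)\,\cL h\,dx.
\end{equation}
\end{lemma}

\begin{proof}
Let $\nu$ be the outward Euclidean normal of $S=S_R(p)$, and let $\omega$ be the tangential part of $h(\nu,\cdot)$. The standard formula for the variation of the mean curvature is
\begin{equation}\label{eq:H1}
	H_1[h]=\frac12\tr_S(\partial_\nu h)-\Div_S\omega-\frac1Rh(\nu,\nu).
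\end{equation}
Since
\[
	\Div_S\omega=(\Div h)(\nu)-(\partial_\nu h)(\nu,\nu)+\frac1R\tr_Sh-\frac2Rh(\nu,\nu),
\]
we may rewrite it as
\[
	2H_1[h]=-\Div_S\omega-(\Div h-d\tr h)(\nu)-\frac1R\tr_Sh.
\]
Multiply by $(x-p)^a=R\nu^a$ and integrate the first term by parts. Using $\omega(\partial_a)-\nu^a\tr_Sh=h(\nu,\partial_a)-\nu^a\tr h$, we obtain
\[
	2\int_S(x-p)^aH_1[h]\,d\sigma_e=-\int_SV(\nu)\,d\sigma_e,
\]
where $V=(x-p)^a(\Div h-d\tr h)-h(\partial_a,\cdot)+(\tr h)\,dx^a$. Finally, $\Div V=(x-p)^a\cL h$.
\end{proof}

We will use the spheres $S_R(R\xi)$ with $|\xi|\le1/4$. A quantity depending on $(R,\xi)$, and possibly on a point $y$ of $S^2$ or of $\{1/2\le|y|\le2\}$, is said to be $O_*(R^a)$ if it is $O(R^a)$ together with all of its derivatives with respect to $\log R$, $\xi$, and $y$. For example, the rescaled data
\[
	h_{R,\xi}(y)=h\big(R(\xi+y)\big),\qquad K_{R,\xi}(y)=RK\big(R(\xi+y)\big)
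\]
are $O_*(R^{-q})$. We omit the index $\xi$ when $\xi=0$. Put
\[
	I(R,\xi)=\int_{S_R(R\xi)}(x-R\xi)H_1[h]\,d\sigma_e=R^2\int_{S^2}y\,H_1[h_{R,\xi}]\,d\sigma_e.
\]
By the proof above, when $E\neq0$, the vector $-I(R,0)/(8\pi E)$ is the flux integral whose limit defines the Hamiltonian center of mass.

Let $R_2[h]$ be the quadratic term in the expansion of the scalar curvature of $\delta+h$. It is a combination of terms $h\,\partial^2h$ and $\partial h\,\partial h$. Define
\[
	T(h,K)=\frac1{16\pi}\big(|K|^2-(\tr K)^2-R_2[h]\big).
\]

\begin{lemma}\label{lem:I}
There is a constant vector $c_0$ such that
\begin{align}
	I(R,\xi)&=8\pi ER\,\xi+O_*(R^{2-2q}),\label{eq:I1}\\
	I(R,\xi)&=I(R,0)+8\pi ER\,\xi+O(|\xi|R^{2-2q}),\label{eq:I2}\\
	-\frac1{8\pi}I(R,0)&=c_0+\int_{A_R}x\,\big(\rho+T(h,K)\big)\,dx+O(R^{3-4q}).\label{eq:I3}
\end{align}
\end{lemma}

\begin{proof}
The first equation in \eqref{eq:constraints} gives
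\begin{equation}\label{eq:Lh}
	\cL h=16\pi\big(\rho+T(h,K)\big)+O_\infty(r^{-2-3q})=O_\infty(r^{-2-2q}).
\end{equation}
Thus $\cL h$ is integrable, and its integral over $\RR^3$ is $16\pi E$. By \eqref{eq:huang},
\[
	I(R,\xi)=8\pi ER\,\xi-\frac12\int_{B_R(R\xi)}x\,\cL h\,dx-\frac{R\,\xi}2\int_{\RR^3\setminus B_R(R\xi)}\cL h\,dx.
\]
Because $1/2<q<1$, the two integrals are $O(R^{2-2q})$ and $O(R^{1-2q})$. Their first derivatives in $\log R$ and $\xi$ are integrals over $S_R(R\xi)$, which are $O_*(R^{2-2q})$ and $O_*(R^{1-2q})$ by \eqref{eq:Lh}. This proves \eqref{eq:I1}, and \eqref{eq:I2} follows by the mean value theorem.

For \eqref{eq:I3}, set $\xi=0$ and insert \eqref{eq:Lh}. The cubic remainder contributes $\int_{R_0}^RO(r^{1-3q})\,dr$. This is a constant plus $O(R^{2-3q})$ if $q\ne2/3$, and it is $O(\log R)$ if $q=2/3$. In either case, it is a constant plus $O(R^{3-4q})$.
\end{proof}

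On $S^2$, let $L_0=-\Delta-2$, let $\mathfrak K=\operatorname{span}\{y^1,y^2,y^3\}$ be its kernel, and let $\Pi$ be the $L^2$-projection onto $\mathfrak K^\perp$. For a tensor $h$ defined near $S^2$, the \emph{approximate sphere} is the radial graph of the function $\phi[h]\in\mathfrak K^\perp$ that solves
\[
	L_0\phi[h]=-\Pi H_1[h].
\]
We define an $\RR^3$-valued quadratic form $\cQ$ by
\begin{equation}\label{eq:Q}
\begin{split}
	\cQ^a(h,K)={}&\int_{S^2}y^a\Big(\frac14(\tr_{S^2}K)^2-H_2[h]-\frac12H_1[h]\tr h\Big)\,d\sigma_e\\
	&-\int_{S^2}\phi[h]\,H_1[\partial_ah]\,d\sigma_e.
\end{split}
\end{equation}
The term containing $K$ is the correction found in \cite{CS21}. For any pair $d=(h,K)$ of symmetric tensors on $\{r\ge R_0\}$, set
\[
	\cG_R(d)=\int_{A_R}x\,T(h,K)\,dx+\frac{R^2}{8\pi}\cQ(h_R,K_R).
\]
This is also quadratic in $d$. We denote its polarization by $\cG_R(d,d')$. Let
\begin{equation}\label{eq:norm}
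	\|d\|_{k,q}=\sup_{r\ge R_0}\Big(\sum_{j\le k}r^{q+j}|\partial^jh|+\sum_{j\le k-1}r^{1+q+j}|\partial^jK|\Big).
\end{equation}
For the topology of $\mathcal V_q$, we add the $C^k\times C^{k-1}$ norm on the compact part of $M$.

\begin{lemma}\label{lem:G}
If $q\le s<1$, then
\begin{equation}\label{eq:bilinear}
	|\cG_R(d,d')|\le cR^{2-q-s}\|d\|_{2,q}\|d'\|_{2,s}.
\end{equation}
In particular, if $s>q$ and both norms are finite, then $\cG_R(d+d')=\cG_R(d)+o(R^{2-2q})$.
\end{lemma}

\begin{proof}
The polarization of $T$ is bounded by $cr^{-2-q-s}\|d\|_{2,q}\|d'\|_{2,s}$, and $q+s<2$. This bounds the integral over $A_R$. Since $\|\phi[h]\|_{L^2}\le c\|H_1[h]\|_{L^2}$, the form $\cQ$ is bounded with respect to the supremum of $|h|+|\partial h|+|\partial^2h|+|K|$ on $S^2$. Rescaling gives \eqref{eq:bilinear}. For the last assertion, use $\cG_R(d+d')-\cG_R(d)=\cG_R(2d+d',d')$.
\end{proof}

The last lemma measures the effect of a change of chart.

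\begin{lemma}\label{lem:chart}
Let $x,\tilde x,s,\mathsf O$ be as in Theorem \ref{THM:transition}. A family $\{\Sigma_R\}$ that is asymptotically round in one of the two charts is so in the other, and its centers satisfy
\[
	\tilde z(R)=\mathsf Oz(R)+O(R^{1-s}).
\]
\end{lemma}

\begin{proof}
The maps $y\mapsto R^{-1}\tilde x(Ry)$ converge to $\mathsf O$ in $C^1$ on $\{1/2\le|y|\le2\}$. This gives the first assertion. On $\Sigma_R$, we have $|x|\le2R$ and $\tilde x=\mathsf Ox+O(R^{1-s})$, and the ratio of the two Euclidean area forms is $1+O(R^{-s})$. This gives the second.
\end{proof}

\section{Position of the Foliation}\label{sec:position}

From now on, $(M,g,K)$ is regular at the rate $q\in(1/2,1)$ and $E\ne0$, unless stated otherwise. The existence of the foliation is due to Cederbaum and Sakovich \cite{CS21}. We construct it by the method of \cite{Huang10} because we need the estimates that this method provides.

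\begin{thm}\label{thm:foliation}
For $R$ large, there is a solution of \eqref{eq:stcmc} of the form
\[
	\Sigma_R=\{p(R)+R(1+u(R,y))y: y\in S^2\},\qquad u(R,\cdot)\in\mathfrak K^\perp,
\]
where, with $\xi=p(R)/R$,
\begin{equation}\label{eq:pu}
	p=O_*(R^{2-2q}),\qquad u=\phi[h_{R,\xi}]+O_*(R^{-2q})=O_*(R^{-q}).
\end{equation}
These surfaces foliate a neighborhood of infinity. Every asymptotically round family of solutions of \eqref{eq:stcmc} agrees with $\{\Sigma_R\}$ for $R$ large.
\end{thm}

\begin{proof}
Let $\mathcal M(R,\xi,u)$ be the quantity $H-\sqrt{4+P^2}$ of the graph $\{(1+u(y))y\}$ with respect to the data $(\delta+h_{R,\xi},K_{R,\xi})$. It is a smooth function of $y$, of the two-jet of $u$ at $y$, and of the values of $h_{R,\xi}$, $\partial h_{R,\xi}$, $K_{R,\xi}$ at $(1+u)y$. Fix $\alpha\in(0,1)$. By Taylor's theorem,
\[
	\mathcal M(R,\xi,u)=L_0u+H_1[h_{R,\xi}]+\mathcal E(R,\xi,u),
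\]
where, for $u$ small in $C^{2,\alpha}$,
\[
	\|\mathcal E\|_{C^{0,\alpha}}\le c\big(\|u\|_{C^{2,\alpha}}+R^{-q}\big)^2,\qquad
	\|D_u\mathcal E\|\le c\big(\|u\|_{C^{2,\alpha}}+R^{-q}\big).
\]
For $u\in\mathfrak K^\perp$, the equation $\Pi\mathcal M=0$ is equivalent to
\[
	u=\phi[h_{R,\xi}]-L_0^{-1}\Pi\,\mathcal E(R,\xi,u).
\]
For $R$ large, the right side is a contraction on a ball of fixed small radius in $C^{2,\alpha}\cap\mathfrak K^\perp$. The fixed point $u$ is $O(R^{-q})$, and it depends smoothly on $(R,\xi)$ by the implicit function theorem.

The function $u$ solves the elliptic equation $\mathcal M=\lambda\cdot y$ for a vector $\lambda(R,\xi)=O(R^{-q})$. By the Schauder estimates, it is $O(R^{-q})$ in every $C^k$. Now differentiate $\Pi\mathcal M=0$ repeatedly in $\log R$ and $\xi$. The highest derivative of $u$ appears under the operator $\Pi D_u\mathcal M$, which is uniformly invertible on $\mathfrak K^\perp$. Every other term has as a factor a derivative of the rescaled data or a lower derivative of $u$. By induction, $u=O_*(R^{-q})$. Hence $\mathcal E=O_*(R^{-2q})$ and $u=\phi[h_{R,\xi}]+O_*(R^{-2q})$.

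Next we choose the center. Integrating $\mathcal M=\lambda\cdot y$ against $y$ and using \eqref{eq:I1}, we get
\[
	\frac{4\pi}3R\lambda=R^{-1}I(R,\xi)+O_*(R^{1-2q})=8\pi E\,\xi+O_*(R^{1-2q}).
\]
Since $E\ne0$ and $q>1/2$, the map $\lambda(R,\cdot)$ has exactly one zero $\xi(R)$ in $\{|\xi|\le1/4\}$, and $\xi(R)=O_*(R^{1-2q})$. With $p=R\,\xi(R)$, this proves \eqref{eq:pu}.

The map
\begin{equation}\label{eq:Psi}
	\Psi(Ry)=p(R)+R(1+u(R,y))y
\end{equation}
satisfies $\Psi(x)=x+O_\infty(r^{2-2q})$, and $2-2q<1$. It is therefore a diffeomorphism between neighborhoods of infinity, and the surfaces form a foliation.

Finally, suppose that the graphs of functions $v_R$ form an asymptotically round family of solutions. At a maximum of $v_R$, comparison with a coordinate sphere gives $H>0$. So after rescaling, $H=\sqrt{4+P^2}$ everywhere. This equation has the form $a^{ij}\nabla_i\nabla_jv_R=b$, where the coefficients depend on $(y,v_R,\nabla v_R)$, and where $a^{ij}$ tends to the round metric and $b$ tends to zero uniformly. The $L^p$ and Schauder estimates give $v_R\to0$ in $C^{2,\alpha}$. A translation by $\xi$ changes the graph function by $\xi\cdot y$ to first order. By the inverse function theorem, the rescaled surface is thus a graph over some $S_1(\xi)$, with $\xi$ small, of a small function in $C^{2,\alpha}\cap\mathfrak K^\perp$. The uniqueness of the fixed point and of the zero of $\lambda$ shows that the surface is $\Sigma_R$.
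\end{proof}

We now identify the term of order $R^{2-2q}$ in the center. The error below is of lower order, since $3-4q<2-2q$.

\begin{thm}\label{thm:center}
In the regular chart,
\begin{align}
	8\pi E\,z(R)&=-I(R,0)+R^2\cQ(h_R,K_R)+O(R^{3-4q}),\label{eq:center1}\\
	E\,z(R)&=c_0+\int_{A_R}x\rho\,dx+\cG_R(h,K)+O(R^{3-4q}).\label{eq:center2}
\end{align}
\end{thm}

\begin{proof}
Let $\xi=p(R)/R$ and $\varepsilon=R^{-q}$. We work with the rescaled data $\hat h=h_{R,\xi}$, $\hat g=\delta+\hat h$, $\hat K=K_{R,\xi}$. For a small function $w$ on $S^2$ with radial graph $\Sigma(w)$, define
\[
	\mathcal F^a(w)=\int_{\Sigma(w)}(H-2)\,\hat g(\partial_a,\nu_{\hat g})\,d\sigma_{\hat g}
	=\int_{\Sigma(w)}(H-2)\,\nu_e^a\sqrt{\det\hat g}\,d\sigma_e.
\]
Here $H$ is taken with respect to $\hat g$, and $\nu_{\hat g}$ and $\nu_e$ are the outward unit normals in the two metrics. We evaluate $\mathcal F^a(u)$ in two ways.

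On $\Sigma(u)$, we have $H-2=P^2/4+O(\varepsilon^4)$ and $P=\tr_{S^2}\hat K+O(\varepsilon^2)$. Hence
\begin{equation}\label{eq:F1}
	\mathcal F^a(u)=\frac14\int_{S^2}y^a(\tr_{S^2}\hat K)^2\,d\sigma_e+O(\varepsilon^3).
\end{equation}

For the Euclidean metric, the functional $\mathcal F^a$ vanishes identically, because translations preserve area and volume. Subtracting the Euclidean integrand, we see that $D^2\mathcal F^a=O(\varepsilon)$ on a fixed neighborhood of zero in $C^2(S^2)$. Therefore
\begin{equation}\label{eq:F2}
	\mathcal F^a(u)=\mathcal F^a(0)+D\mathcal F^a(0)u+O(\varepsilon^3).
\end{equation}
The first term is
\begin{equation}\label{eq:F3}
	\mathcal F^a(0)=\int_{S^2}y^a\Big(H_1[\hat h]+H_2[\hat h]+\frac12H_1[\hat h]\tr\hat h\Big)\,d\sigma_e+O(\varepsilon^3).
\end{equation}
For the second term, let $\mathcal A(t,w)$ be the $\hat g$-area of the translate $\Sigma(w)+te_a$, minus twice the $\hat g$-volume between this surface and $S_{1/2}(0)$. The first variation formula gives $\partial_t\mathcal A(0,w)=\mathcal F^a(w)$ and
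\[
	D_w\mathcal A(t,0)u=\int_{S^2}u(y)\,\big[(H_t-2)\sqrt{\det\hat g}\,\big](y+te_a)\,d\sigma_e,
\]
where $H_t$ is the mean curvature of $S_1(te_a)$. The expression in brackets equals $H_1[\hat h(\cdot+te_a)]$ up to an error that is $O(\varepsilon^2)$ together with its derivative in $t$. Interchanging the two derivatives of $\mathcal A$ and using \eqref{eq:pu}, we find
\begin{equation}\label{eq:F4}
	D\mathcal F^a(0)u=\int_{S^2}\phi[\hat h]\,H_1[\partial_a\hat h]\,d\sigma_e+O(\varepsilon^3).
\end{equation}

Combining \eqref{eq:F1}--\eqref{eq:F4} with the definition \eqref{eq:Q} gives
\[
	R^{-2}I(R,\xi)=\cQ(\hat h,\hat K)+O(\varepsilon^3)=\cQ(h_R,K_R)+O(|\xi|\varepsilon^2+\varepsilon^3).
\]
Since $\xi=O(R^{1-2q})$ and $2-3q<3-4q$, it follows from \eqref{eq:I2} that
\[
	8\pi E\,p(R)=-I(R,0)+R^2\cQ(h_R,K_R)+O(R^{3-4q}).
\]
The Euclidean area form of $\Sigma(u)$ is $(1+2u+O(\varepsilon^2))$ times that of $S^2$, and $\int_{S^2}y(1+3u)\,d\sigma_e=0$. Thus
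\begin{equation}\label{eq:zp}
	z(R)=p(R)+O(R^{1-2q}).
\end{equation}
This proves \eqref{eq:center1}, and \eqref{eq:center2} follows from \eqref{eq:I3}.
\end{proof}

For $q>3/4$ the error tends to zero, and we obtain an exact criterion in the given chart.

\begin{cor}
If $q>3/4$ and $r\rho$ is integrable, then the center of mass converges in the regular chart if and only if $\cG_R(h,K)$ converges as $R\to\infty$.
\end{cor}

We turn to the construction of polar coordinates.

\begin{lemma}\label{lem:polar}
If $p=O_*(R^{1-s})$ for some $s\in(1/2,q]$, then there is a polar chart that is AF at the rate $s$.
\end{lemma}

\begin{proof}
The map \eqref{eq:Psi} now satisfies $\Psi(x)=x+O_\infty(r^{1-s})$, so $\Psi^*g=\delta+O_\infty(r^{-s})$. For this metric, in the variables $(r,y)$, we have
\[
	\frac{\nabla r}{|\nabla r|^2}=\partial_r+r^{-1}\beta,
\]
where $\beta(r,\cdot)$ is a vector field on $S^2$ and $\beta=O_*(r^{-s})$. In the variable $\log r$, the field $\beta$ decays exponentially with all of its derivatives. Hence the problem
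\[
	r\partial_rF_r(y)=\beta(r,F_r(y)),\qquad \lim_{r\to\infty}F_r(y)=y,
\]
has a unique solution. It consists of diffeomorphisms of $S^2$ with $F_r(y)=y+O_*(r^{-s})$. The map $ry\mapsto\Psi(rF_r(y))$ sends coordinate spheres to leaves and rays to orthogonal trajectories. It differs from the identity by $O_\infty(r^{1-s})$, so its inverse is the required chart.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:polar}]
In a polar AF chart, $z(R)=0$ and $N=|\nabla r|_g^{-1}$. So (3) implies (1) and (2).

We claim that each of (1) and (2) implies
\begin{equation}\label{eq:slow}
	p(R)=O(R^{1-s})\quad\mbox{for some }s\in(1/2,q].
\end{equation}
For (1), this follows from Lemma \ref{lem:chart} and \eqref{eq:zp}. For (2), note that $\partial_R\Psi(Ry)=p'(R)+y+O(R^{-q})$ and that the unit normal of $\Sigma_R$ is $y+O(R^{-q})$. Hence
\[
	N=1+p'(R)\cdot y+O(R^{-q}).
\]
Then (2) gives $p'=O(R^{-s})$ for some $s\in(1/2,q]$, and \eqref{eq:slow} follows by integration. Interpolating between \eqref{eq:slow} and \eqref{eq:pu} as in Remark \ref{rmk:interp}, we get $p=O_*(R^{1-s'})$ for every $s'\in(1/2,s)$. Lemma \ref{lem:polar} now gives (3).

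Two polar AF charts have the same radial function and the same rays. They therefore differ by a diffeomorphism of $S^2$ that is independent of $r$. In both charts, $R^{-2}g|_{\Sigma_R}$ tends to the round metric, so this diffeomorphism is an isometry.

Finally, if $q>3/4$, then $s=2q-1$ lies in $(1/2,q)$, and Lemma \ref{lem:polar} applies by \eqref{eq:pu}.
\end{proof}

\section{Divergence of the Center of Mass}\label{sec:div}

By the next lemma, it is enough to compute in one chart.

\begin{lemma}\label{lem:invariant}
If $\tilde x$ is an AF chart at a rate $\tilde q>2q-1$, then
\[
	|\tilde z(R)|=|z(R)|+o(R^{2-2q}).
\]
If $q\le3/4$, this holds for every AF chart.
\end{lemma}

\begin{proof}
Since $q<1$, we can choose $s$ with $2q-1<s<\min\{q,\tilde q\}$. Then $1-s<2-2q$, and Lemma \ref{lem:chart} applies. If $q\le3/4$, then $2q-1\le1/2<\tilde q$.
\end{proof}

\subsection{Slices of the Schwarzschild Spacetime}

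As in \cite{CN15, CS21}, we consider graphs over a static slice. We use spherical harmonics of degrees two and three. Write $\tau=y^3$ and
\[
	\varphi=Y_2+Y_3,\qquad Y_2=\tfrac12(3\tau^2-1),\qquad Y_3=\tfrac12(5\tau^3-3\tau).
\]
The Schwarzschild metric of mass $m>0$ is $-V^2dt^2+g_m$, where
\[
	g_m=\Big(1+\frac m{2r}\Big)^4\delta,\qquad V=\frac{2r-m}{2r+m}.
\]

\begin{lemma}\label{lem:schw}
Let $a(r)=O_\infty(r^{1-q})$ and $f(x)=a(r)\varphi(x/r)$. Near infinity, the graph $\{t=f(x)\}$ is a vacuum initial data set, regular at the rate $q$, with $E=m$ and
\[
	z(R)=\frac6{7m}\,a(R)^2e_3+O(R^{3-4q}).
\]
\end{lemma}

\begin{proof}
Since $df=O(r^{-q})$, the graph is spacelike near infinity. Its metric is $g=g_m-V^2df\otimes df$. With derivatives and norms taken in $g_m$, its second fundamental form is, up to a sign that plays no role,
\[
	K=\frac{V\nabla^2f+dV\otimes df+df\otimes dV-V^2\langle dV,df\rangle\,df\otimes df}{\sqrt{1-V^2|df|^2}}.
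\]
Because $2q>1$, we obtain
\[
	h=(g_m-\delta)-df\otimes df+O_\infty(r^{-1-2q}),\qquad K=\partial^2f+O_\infty(r^{-2-q}).
\]
So the data are regular, and $E=m$.

By rotational symmetry, the tensor $g_m-\delta$ alone contributes nothing to $I(R,0)$ or to $\cQ$. Hence $R^2\cQ(h_R,0)=O(R^{1-2q})$. Put $f_R(y)=R^{-1}f(Ry)$. Then \eqref{eq:center1} reads
\[
	8\pi m\,z(R)=R^2\int_{S^2}y\Big(H_1[df_R\otimes df_R]+\frac14(\tr_{S^2}\partial^2f_R)^2\Big)d\sigma_e+O(R^{3-4q}).
\]
Let $a_0=a(R)/R$ and $a_1=a'(R)$, and let $\nabla$ and $\Delta$ now refer to $S^2$. Then $\tr_{S^2}\partial^2f_R=a_0\Delta\varphi+2a_1\varphi$. By \eqref{eq:H1},
\begin{align*}
	H_1[df_R\otimes df_R]&=(a_0a_1-a_0^2)|\nabla\varphi|^2-a_0a_1\Div_{S^2}(\varphi\nabla\varphi)-a_1^2\varphi^2\\
	&=-a_0^2|\nabla\varphi|^2-a_0a_1\varphi\Delta\varphi-a_1^2\varphi^2.
\end{align*}
The terms containing $a_1$ cancel, and we are left with
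\[
	8\pi m\,z(R)=a(R)^2\int_{S^2}y\Big(\frac14(\Delta\varphi)^2-|\nabla\varphi|^2\Big)d\sigma_e+O(R^{3-4q}).
\]

By symmetry, only the third component of the integral is non-zero, and only the mixed terms in $Y_2$ and $Y_3$ contribute to it. We have $\Delta Y_2=-6Y_2$, $\Delta Y_3=-12Y_3$, $\Delta\tau=-2\tau$, and
\[
	2\nabla Y_2\cdot\nabla Y_3=\Delta(Y_2Y_3)+18Y_2Y_3.
\]
The third component is therefore
\[
	(36-16)\int_{S^2}\tau Y_2Y_3\,d\sigma_e=20\cdot\frac{12\pi}{35}=\frac{48\pi}7. \qedhere
\]
\end{proof}

\begin{rmk}
Bounded functions $a=O_\infty(1)$ are allowed for every $q<1$, so the error then tends to zero. For $a=\sin\log r$, we have $g=g_m+O(r^{-2})$ and $K=O(r^{-2})$, and the center oscillates in the Schwarzschild chart. For $a=1$, it converges to $\frac{6}{7m}e_3$, which is not the center of symmetry.
\end{rmk}

\subsection{Time-Symmetric Data}

We start from a quasi-spherical metric in the sense of Bartnik \cite{Bartnik93}. Let $\vartheta$ be the azimuthal angle on $S^2$. For $b\in\RR$, the map $(\tau,\vartheta)\mapsto(\tau,\vartheta+b(\tau+\tau^2/2))$ is a smooth area-preserving diffeomorphism of $S^2$. It pulls the round metric back to
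\[
	\gamma_b=\frac{d\tau^2}{1-\tau^2}+(1-\tau^2)\big(d\vartheta+b(1+\tau)\,d\tau\big)^2.
\]
Let $\chi(r)$ be smooth, with $\chi=0$ for $r\le1$ and $\chi=1$ for $r\ge2$. On $\RR^3$, define
\[
	\bar g_\epsilon=dr^2+r^2\gamma_{b(r)},\qquad b(r)=\epsilon\chi(r)r^{-q},\qquad h^0=\partial_\epsilon\bar g_\epsilon\big|_{\epsilon=0}.
\]
Then $h^0=O_\infty(r^{-q})$ and $\bar g_\epsilon=\delta+\epsilon h^0+O_\infty(r^{-2q})$.

Each sphere $S_r(0)$ has Gauss curvature $\mathcal K=r^{-2}$ and the Euclidean area form. So its mean curvature is $H=2/r$, and its trace-free second fundamental form is $\mathring A=\frac12r^2b'\,\partial_b\gamma_b$. The identity $R_{\bar g_\epsilon}=2\mathcal K-2\partial_rH-H^2-|A|^2$ gives
\begin{equation}\label{eq:scal}
	R_{\bar g_\epsilon}=-|\mathring A|^2=-\frac12\,b'(r)^2(1-\tau^2)^2(1+\tau)^2.
\end{equation}
This is quadratic in $\epsilon$, so $\cL h^0=0$.

\begin{lemma}\label{lem:h0}
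We have
\[
	\lim_{R\to\infty}R^{2q-2}\,\cG_R(h^0,0)=\frac{q^2}{105(1-q)}\,e_3.
\]
\end{lemma}

\begin{proof}
We apply Section \ref{sec:spheres} to the regular data $(\bar g_1,0)$, for which $16\pi\rho=R_{\bar g_1}$. Let $\bar h=\bar g_1-\delta$. Since the centered spheres have $H=2/r$,
\[
	H_1[\bar h_R]+H_2[\bar h_R]=O(R^{-3q}).
\]
In particular, $H_1[\bar h_R]$ and $\|\phi[\bar h_R]\|_{L^2}$ are $O(R^{-2q})$. By \eqref{eq:Q},
\[
	R^2\cQ(\bar h_R,0)=I(R,0)+O(R^{2-3q}).
\]
Together with \eqref{eq:I3}, this gives
\[
	\cG_R(\bar h,0)=-\frac1{16\pi}\int_{A_R}x\,R_{\bar g_1}\,dx+o(R^{2-2q}).
\]
We have
\[
	\int_{S^2}y\,(1-\tau^2)^2(1+\tau)^2\,d\sigma_e=4\pi\int_{-1}^1\tau^2(1-\tau^2)^2\,d\tau\;e_3=\frac{64\pi}{105}\,e_3.
\]
By \eqref{eq:scal}, the leading term of $\cG_R(\bar h,0)$ is therefore
\[
	\frac{q^2}{32\pi}\cdot\frac{64\pi}{105}\cdot\frac{R^{2-2q}}{2-2q}\,e_3.
\]
Lemma \ref{lem:G} allows us to replace $\bar h$ by $h^0$.
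\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:examples}]
By Lemma \ref{lem:invariant}, it suffices to compute $z(R)$ in the regular chart.

For (1), take $a(r)=\chi(r/R_1)\,r^{1-q}$ in Lemma \ref{lem:schw}, with $R_1$ so large that the whole graph is spacelike. Then $R^{2q-2}z(R)\to\frac6{7m}e_3$.

For (2), fix $s\in(q,1)$. The Euclidean Laplacian is an isomorphism between the weighted H\"older spaces $C^{2,\alpha}_{-s}(\RR^3)$ and $C^{0,\alpha}_{-2-s}(\RR^3)$. For small $\epsilon\neq0$, so is $8\Delta_{\bar g_\epsilon}-R_{\bar g_\epsilon}$. Hence there is a function $U$, uniformly close to $1$, with
\[
	8\Delta_{\bar g_\epsilon}U=R_{\bar g_\epsilon}U,\qquad U=1+O_\infty(r^{-s}).
\]
The metric $g=U^4\bar g_\epsilon$ is complete and scalar-flat, and
\[
	h=g-\delta=\epsilon h^0+4(U-1)\delta+O_\infty(r^{-2q}).
\]
Since $\cL h^0=0$ and $2q>1$, only the middle term contributes to the energy. By the divergence theorem and \eqref{eq:scal},
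\[
	16\pi E=-8\lim_{R\to\infty}\int_{S_R(0)}\partial_rU\,d\sigma_e=-\int_{\RR^3}R_{\bar g_\epsilon}U\,dx>0.
\]
Finally, \eqref{eq:center2}, Lemma \ref{lem:G}, and Lemma \ref{lem:h0} give
\[
	\lim_{R\to\infty}R^{2q-2}z(R)=\frac{\epsilon^2q^2}{105(1-q)E}\,e_3. \qedhere
\]
\end{proof}

\subsection{Generic Vacuum Data}

We cut off $h^0$ so that it is supported in the end of $M$. Then $\cL h^0=0$ outside a compact set, and Lemma \ref{lem:h0} remains valid. We first show that $h^0$ can be added to any vacuum data set. The argument follows Corvino and Schoen \cite{CoS06}.

\begin{lemma}\label{lem:perturb}
Let $(g,K)\in\mathcal V_q$ and $s\in(q,1)$. For $|\epsilon|$ small, there are $(g_\epsilon,K_\epsilon)\in\mathcal V_q$, converging to $(g,K)$ as $\epsilon\to0$, such that
\[
	g_\epsilon=g+\epsilon h^0+O_\infty(r^{-s}),\qquad K_\epsilon=K+O_\infty(r^{-1-s}).
\]
\end{lemma}

\begin{proof}
In terms of $\varpi=K-(\tr_gK)g$, the vacuum equations are $\Phi(g,\varpi)=0$, where
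\[
	\Phi(g,\varpi)=\Big(R_g-|\varpi|_g^2+\frac12(\tr_g\varpi)^2,\ \Div_g\varpi\Big).
\]
We use the weighted Sobolev spaces of \cite{Bartnik86}. For a function and a vector field $(v,X)\in W^{2,4}_{-s}$, and a pair $w=(w_1,w_2)$ of smooth compactly supported symmetric tensors, let
\[
	F(\epsilon,v,X,w)=\Phi\big((1+v)g+\epsilon h^0+w_1,\ \varpi+L_Xg+w_2\big).
\]
Because $\cL h^0=0$ near infinity and $2q>s$, the map $F$ takes values in $L^4_{-2-s}$. It is smooth near the origin when $w$ ranges over a finite-dimensional space. Its derivative in $(v,X)$ at the origin is an elliptic operator asymptotic to $(-2\Delta v,\Div L_X\delta)$. Since $s$ is not an integer, this operator is Fredholm \cite{LM85}.

We claim that the elements $D\Phi(w)$, with $w$ smooth and compactly supported, are dense in $L^4_{-2-s}$. Suppose that $Z$ lies in the dual space $L^{4/3}_{s-1}$ and annihilates them, so that $D\Phi^*Z=0$. Then $Z$ also lies in the kernel of the adjoint of the elliptic operator above. Hence it is smooth, and $Z=O_1(r^{s-1})$. The equation $D\Phi^*Z=0$ prescribes the Hessian of the scalar part of $Z$ and the symmetrized derivative of its vector part. After differentiating the latter, it expresses $\nabla^2Z$ linearly in $Z$ and $\nabla Z$. On the end, this gives
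\[
	|\partial^2Z|\le c\big(r^{-1-q}|\partial Z|+r^{-2-q}|Z|\big).
\]
Let $\mu(R)=\sup_{r\ge R}r^{1-s}(|Z|+r|\partial Z|)$. Integrating twice along rays from infinity gives $\mu(R)\le cR^{-q}\mu(R)$. So $Z$ vanishes near infinity. It then vanishes everywhere, by uniqueness for linear ordinary differential equations along curves. This proves the claim.

By the claim, there is a finite-dimensional space of pairs $w$ for which the derivative of $F$ in $(v,X,w)$ is surjective. The implicit function theorem gives a solution $(v,X,w)$ of $F=0$ of size $O(|\epsilon|)$. The equation is a quasilinear elliptic system for $(v,X)\in C^{1,1/4}_{loc}$. The Schauder estimates, applied on the compact part and on rescaled annuli, show that $(v,X)$ is smooth and that its $C^j_{-s}$ norm is $O(|\epsilon|)$ for every $j$. This gives vacuum data with the stated expansion and convergence.

For vacuum data, $16\pi E$ is the flux through $S_{R_0}(0)$ plus the integral of $\cL h$ over the end, and $\cL h$ equals an expression that is at least quadratic in the data. So $E$ is continuous in the norm \eqref{eq:norm}, and it remains positive for $|\epsilon|$ small.
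\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:generic}]
For $(g,K)\in\mathcal V_q$ and $d=(g-\delta,K)$, put
\[
	\Lambda(g,K)=\limsup_{R\to\infty}R^{2q-2}|\cG_R(d)|.
\]
By \eqref{eq:center2} and Lemma \ref{lem:invariant}, we have $\limsup R^{2q-2}|z(R)|=\Lambda/E$ in every AF chart whose rate is greater than $2q-1$. By \eqref{eq:bilinear} with $s=q$, the function $\Lambda$ is continuous. Hence $\{\Lambda>0\}$ is open.

To prove density, take the family $(g_\epsilon,K_\epsilon)$ of Lemma \ref{lem:perturb}, and let $d^0=(h^0,0)$. By Lemma \ref{lem:G},
\[
	\Lambda(g_\epsilon,K_\epsilon)=\limsup_{R\to\infty}R^{2q-2}\big|\cG_R(d)+2\epsilon\,\cG_R(d,d^0)+\epsilon^2\cG_R(d^0)\big|.
\]
If this vanished for three values of $\epsilon$, the second divided difference would give $R^{2q-2}\cG_R(d^0)\to0$. That contradicts Lemma \ref{lem:h0}. Therefore $\Lambda(g_\epsilon,K_\epsilon)>0$ for all sufficiently small $\epsilon\ne0$.
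\end{proof}

\end{document}
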